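\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hypertexnames=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[The capillary $L_p$ dual Minkowski problem]{The range of solvability of the capillary $L_p$ dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an acute contact angle, we determine the exponents for which the capillary $L_p$ dual Minkowski problem in $\overline{\R^{n+1}_+}$ has an even solution for all positive smooth even data. The answer is complete when $n=2$ or $q\le n+1$, and in general it is complete outside $n-1$ arcs of the $(p,q)$-plane. It includes a region in which the associated functional is unbounded above and below. We also solve the eigenvalue problem for all $p=q\ne0$ without symmetry, and show that evenness cannot be dropped when $0<p<q$. For obtuse angles, we show that even the capillary Minkowski problem has no solution in general.
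\end{abstract}

\maketitle

\section{Introduction}

A hypersurface in $\overline{\R^{n+1}_+}$ is capillary if it meets the boundary hyperplane at a constant angle $\theta\in(0,\pi)$. Mei, Wang and Weng \cite{MWW25a} solved the Minkowski problem for convex capillary hypersurfaces with $\theta\le\frac\pi2$, and many of its relatives have since been carried over to the half-space. This paper concerns the capillary version, formulated by Gao \cite{G26a}, of the $L_p$ dual Minkowski problem \cite{LYZ18}. In terms of the support function $h$ on the spherical cap $\cC_\theta$, it reads
\begin{equation}\label{eq}
\left\{\begin{aligned}
\det(\nabla^2h+hI)&=fh^{p-1}(h^2+|\nabla h|^2)^{\frac{n+1-q}{2}}&&\text{in }\cC_\theta,\\
\nabla_\mu h&=\cot\theta\,h&&\text{on }\partial\cC_\theta,
\end{aligned}\right.
\end{equation}
where $\mu$ is the outward conormal. Throughout, $n\ge2$, the datum $f$ is positive and smooth up to the boundary, and a \emph{solution} is a positive smooth function with $\nabla^2h+hI>0$. \emph{Even} means invariant under the reflection in the vertical axis.

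For acute angles, Hu, Hu and Yang \cite[Thm.~1.2]{HHY26a} proved existence and uniqueness for $p>q$ (see also \cite{G26a,G26b}). For even $f$ they proved existence for $1<p<q$ and solved the eigenvalue problem for $p=q>1$. They later extended the existence results for even $f$ to $pq\ge0$ by a flow \cite{HHY26b}, and Li and Liu \cite{LL26} removed the evenness for $p=q>1$. An Orlicz version is studied in \cite{G26c}. For even data, what remains is the quadrant $p<0<q$. There the only results we know of concern the segment $q=n+1$, $p>-n-1$ \cite{HI25,HHI25}. Obtuse angles are listed as an open case in \cite{MWW25b,HHI25}, already for $(p,q)=(1,n+1)$.

For $p<0<q$, solvability turns out to be governed by the numbers
\[
\gamma_j=\frac{j}{|p|}+\frac{n+1-j}{q},\qquad 1\le j\le n.
\]
The functional associated with \eqref{eq} tends to $-\infty$ along bodies with $j$ long axes if $\gamma_j>1$, and to $+\infty$ if $\gamma_j<1$. The region where all $\gamma_j>1$ is the subcritical range of Chen's generalized Blaschke--Santal\'o inequality \cite{C18}, in which the closed even problem is solved by maximization \cite{CCL21}. We show that in the capillary problem only $\gamma_n\le1$ is an obstruction, apart from borderline cases.

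The main results are as follows.

\begin{theo}\label{main}
Let $\theta\in(0,\frac\pi2)$ and $p<0<q$.
\begin{enumerate}[(i)]
\item If $\gamma_n>1$ and $\gamma_j\ne1$ for $1\le j\le n-1$, then \eqref{eq} has an even solution for every even $f$.
\item The same holds if $\gamma_1=1$ and $n+1<q<n+\min\{2,\sqrt n\}$.
\item If $\gamma_n\le1$, there is a rotationally symmetric $f$ for which \eqref{eq} has no solution.
\item If $n=2$, $\gamma_1=1$ and $q\ge2+\sqrt2$, there is an even $f$ for which \eqref{eq} has no even solution.
\end{enumerate}
\end{theo}

Since $\gamma_j$ is affine in $j$, the conditions $\gamma_n>1\ge\gamma_j$ force $|p|<q$ and $q>n+1$. Together with the known cases $p>q$ and $pq\ge0$, this gives the following classification.

\begin{cor}
Let $\theta\in(0,\frac\pi2)$ and $p\ne q$, and assume that $n=2$ or $q\le n+1$. Then \eqref{eq} has an even solution for every even $f$ if and only if neither of the following holds:
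\[
\text{\rm(a)}\ \ q>1,\ \ p\le-\frac{nq}{q-1};\qquad\quad
\text{\rm(b)}\ \ n=2,\ \ q\ge2+\sqrt2,\ \ p=-\frac{q}{q-2}.
\]
\end{cor}

The second theorem concerns the hypotheses of evenness and acuteness.

\begin{theo}\label{second}
\begin{enumerate}[(i)]
\item Let $\theta\in(0,\frac\pi2)$ and $p=q\ne0$. For every $f$ there is a unique $C^*>0$ such that \eqref{eq} with datum $C^*f$ has a solution, and the solution is unique up to dilation. For $p=q=0$ this holds for all even $f$, but not for all $f$.
\item Let $\theta\in(0,\frac\pi2)$ and $0<p<q$. There is an $f$ for which \eqref{eq} has no solution.
\item Let $\theta\in(\frac\pi2,\pi)$, $p\ge1$ and $q\in\R$. There is an even $f$ such that \eqref{eq} has no even solution for any positive multiple of $f$. For $(p,q)=(1,n+1)$ it has no solution at all.
\end{enumerate}
\end{theo}

\begin{rem}
For $n\ge3$ we do not decide the even problem on the arcs $\{\gamma_j=1,\ q>n+1\}$, $1\le j\le n-1$, except for the piece in Theorem \ref{main} (ii). We also do not treat non-even data with $p<q$ and $p\le0$, or obtuse angles with $p<1$.
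\end{rem}

Our solutions are limits of an iteration whose steps solve the problem with $p>q$. This adapts the curvature image iterations of Ivaki \cite{I20} and Hu and Ivaki \cite{HI25}. When the functional is unbounded, we choose the initial body by a topological argument on ellipsoids, an idea due to Guang, Li and Wang \cite{GLW22}. Here some degenerations raise the functional and others lower it, so we also need a compactness lemma at finite levels. Theorem \ref{main} (ii) is proved by a test function argument in the spirit of \cite{BN83}. Parts (iii) and (iv) rest on identities of Kazdan--Warner type, as in \cite{CW06}.

Section \ref{sec2} fixes the notation. Section \ref{sec3} sets up the iteration, and Section \ref{sec4} studies it on degenerate bodies. Theorems \ref{main} and \ref{second} are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Basics of capillary geometry}\label{sec2}

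We write points as $X=(x,z)\in\R^n\times\R$, and put
\[
m=q-n-1,\qquad s=-p.
\]
The letters $c,C$ denote positive constants, and $a\approx b$ means $ca\le b\le Ca$. We identify $\cC_\theta$ with $\{v\in\Sp^n:v_{n+1}\ge\cos\theta\}$.

A positive function $h$ with $\nabla^2h+hI>0$ and the boundary condition in \eqref{eq} is the support function of a capillary convex body $K$ \cite[Prop.~2.6]{MWWX25}. The boundary of $K$ consists of the hypersurface $X=\nabla h+hv$ and a base $\Omega\subset\{z=0\}$ with the origin in its relative interior. Let $\rho=|X|$, and let $\rho_K$ be the radial function on the upper hemisphere $\Sp^n_+$. The measure
\[
\lambda_K=h\rho^m\det(\nabla^2h+hI)\,dv
\]
is the image of $\rho_K^q\,du$ under the map that sends $u$ to the normal at $\rho_K(u)u$. Equation \eqref{eq} says that $\lambda_K=fh^p\,dv$. For $p\ne q$, a constant factor in front of $f$ is removed by a dilation. We write $\E$ for the mean with respect to $\lambda_K$.

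\begin{lem}\label{div}
If $w$ is a horizontal or vertical unit vector, then
\[
q\,\E\Big[\frac{(X\cdot w)(v\cdot w)}{h}\Big]=1+m\,\E\Big[\frac{(X\cdot w)^2}{\rho^2}\Big].
\]
\end{lem}

\begin{proof}
Note that $\int_{\Sp^n_+}(u\cdot w)^2=|\Sp^n_+|/(n+1)$. This proves the case $q=0$. For $q\ne0$, apply the divergence theorem to $|X|^m(X\cdot w)w$ on $K\cap\{|X|>\delta\}$ with $\delta$ small. There is no flux through the base, so
\[
\int\frac{(X\cdot w)(v\cdot w)}{h}\,d\lambda_K-\delta^q\int_{\Sp^n_+}(u\cdot w)^2=\int_{\Sp^n_+}\frac{\rho_K^q-\delta^q}{q}\big(1+m(u\cdot w)^2\big).
\]
The terms containing $\delta^q$ cancel.
\end{proof}

From now on $\theta$ is acute, except in Section \ref{sec63}. Put $R=\tan\theta$ and $B=\{y\in\R^n:|y|\le R\}$, and use the gnomonic coordinates $v=(y,1)/\sqrt{1+|y|^2}$. Set
\[
H(y)=H_K(y)=\max_{(x,z)\in K}(x\cdot y+z),\qquad g=(1+|y|^2)^{-\frac{n+1+p}{2}}f.
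\]
The point with normal $v$ is $x=DH$, $z=H-y\cdot DH$, and \eqref{eq} becomes
\begin{equation}\label{eqH}
\lambda_K=H\rho^m\det D^2H\,dy=gH^p\,dy\quad\text{in }B,\qquad z=0\quad\text{on }\partial B
\end{equation}
(see \cite[Secs.~2 and 5.1]{HHY26a}). The body $K$ is the region under the graph of the concave function $z=z(x)$ on $\Omega=DH(B)$, whose gradient is $-y$. Hence $K=\{z\ge0,\ x\cdot y+z\le H(y)\text{ for all }y\in B\}$, and
\begin{equation}\label{height}
H_K(0)=\max_Kz\le R\cdot\operatorname{inradius}(\Omega).
\end{equation}
For $q>0$ and any bounded function $\phi$ of the direction,
\begin{equation}\label{polar}
\int\phi(X/\rho)\,d\lambda_K=q\int_K\phi(X/|X|)\,|X|^m\,dX.
\end{equation}

We use the following result as our starting point.

\begin{theo}[{\cite[Thm.~1.2 (ii)]{HHY26a}}]\label{known}
If $\theta\in(0,\frac\pi2)$ and $p>q$, then \eqref{eq} has a unique solution for every $f$.
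\end{theo}

We also use two standard facts.

\emph{Comparison.} Suppose $K,K'$ are capillary and $H_K/H_{K'}$ attains its maximum $t$ at $y_0\in B$. Then the densities satisfy $\lambda_K\le t^q\lambda_{K'}$ at $y_0$. Indeed, the gradient of $H_K-tH_{K'}$ vanishes at $y_0$, by the boundary condition if $y_0\in\partial B$. So its Hessian is nonpositive there.

\emph{Regularity.} Consider a family of capillary bodies for which $H$ is bounded in $C^2(B)$, $D^2H\ge cI$, and $\log\det D^2H$ is bounded in $C^{0,1}(B)$. Then $H$ is bounded in $C^{2,\alpha}(B)$ for some $\alpha>0$. This follows from the Evans--Krylov theorem and \cite[Thm.~1.3]{LZ18}, as explained in \cite[Sec.~5.1]{HHY26a}. Positive, uniformly convex $C^{2,\alpha}$ solutions of \eqref{eqH} are smooth by Schauder theory \cite{Lie13}.

\section{A monotone iteration}\label{sec3}

In this section and the next, $p,q\in\R$ and $g$ is even. Let $\cK_0$ be the set of upper halves of convex bodies invariant under $x\mapsto-x$ and $z\mapsto-z$, with the Hausdorff metric. Let $\cK\subset\cK_0$ be the subset on which \eqref{height} holds. It contains all even capillary bodies and is closed under Minkowski combinations.

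We write $\|\psi\|_{k,\nu}$ for the power mean of order $k$ with respect to the measure $\nu$, normalized to have mass one. For $k=0$ this is the geometric mean. Put $\|\rho_K\|_q=\|\rho_K\|_{q,du}$ and
\[
J(K)=\log\|\rho_K\|_q-\log\|H_K\|_{p,g\,dy}.
\]
This functional is continuous on $\cK_0$ and invariant under dilations.

Fix $r>\max\{p,q,1\}$. Call $K\in\cK_0$ \emph{regular} if $H_K$ is smooth on $B$. Regular bodies are dense in $\cK_0$. For regular $K$, Theorem \ref{known} with exponents $(r,q)$ gives a unique capillary body $TK$ and a constant $c_K>0$ with
\begin{equation}\label{T}
\lambda_{TK}=c_K\,gH_K^{p-r}H_{TK}^r\,dy,\qquad\|\rho_{TK}\|_q=\|\rho_K\|_q.
\end{equation}
By uniqueness $TK$ is even. The map $T$ is continuous. Indeed, if $G,G'$ solve the first equation for $K,K'$ with constant $1$, then comparison gives $\|\log(G/G')\|_\infty\le\frac{r-p}{r-q}\|\log(H_K/H_{K'})\|_\infty$.

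\begin{lem}\label{gain}
Let $K$ be regular, $\nu=gH_K^p\,dy$ and $\delta_K(\psi)=\log\|\psi\|_{r,\nu}-\log\|\psi\|_{p,\nu}$. For every $F\in\cK_0$,
\begin{equation}\label{eqgain}
J(TK)\ge J(F)+\delta_K(H_{TK}/H_K)-\delta_K(H_F/H_K).
\end{equation}
In particular $J(TK)\ge J(K)$. Moreover, for $0\le t\le1$,
\begin{equation}\label{segment}
J\big((1-t)K+t\,TK\big)\ge J(K)-\log2.
\end{equation}
\end{lem}

\begin{proof}
Write $\phi=H_{TK}/H_K$ and $\lambda=\lambda_{TK}=c_K\phi^r\nu$. If $y$ is the normal of $TK$ in the direction $u$, then $\rho_F(u)/\rho_{TK}(u)\le H_F(y)/H_{TK}(y)$. Since $r>q$,
\begin{equation}\label{mink}
\frac{\|\rho_F\|_q}{\|\rho_{TK}\|_q}\le\Big\|\frac{H_F}{H_{TK}}\Big\|_{q,\lambda}\le\Big\|\frac{H_F}{H_{TK}}\Big\|_{r,\lambda}=\frac{\|H_F/H_K\|_{r,\nu}}{\|\phi\|_{r,\nu}}.
\end{equation}
Also $\|H_F\|_{p,g\,dy}=\|H_K\|_{p,g\,dy}\,\|H_F/H_K\|_{p,\nu}$, and likewise for $TK$. This gives \eqref{eqgain}. Since $\delta_K\ge0$, the choice $F=K$ gives $J(TK)\ge J(K)$.

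With $F=K$, \eqref{mink} gives $\|\phi\|_{r,\nu}\le1$. Hence $\|1-t+t\phi\|_{p,\nu}\le\|1-t+t\phi\|_{r,\nu}\le1$. The body $(1-t)K+t\,TK$ contains $\frac12K$ or $\frac12TK$, and \eqref{segment} follows.
\end{proof}

The next lemma is a form of \cite[Lem.~5.4]{HHY26a}, with a test function modelled on the one used there. What we need is the sublinear dependence on $\Lambda$.

\begin{lem}\label{C2}
Let $H$ belong to a capillary body, with $C_0^{-1}\le H\le C_0$ and
\[
\log\det D^2H=\psi(y)+\beta\log H-m\log\rho.
\]
If $|\beta|+|\psi|+|D\psi|\le C_0$ and $\Delta\psi\ge-\Lambda$ with $\Lambda\ge0$, then $\Delta H\le C(1+\sqrt\Lambda)$, where $C=C(n,\theta,q,C_0)$.
\end{lem}

\begin{proof}
We have $|DH|\le C_0/R$ and $\rho\approx1$. So $\det D^2H\approx1$ and $\Delta H\ge c$. Write the right side of the equation as $\psi+\Gamma(y,H,DH)$, where $\Gamma$ has bounded derivatives. Let $(H^{ij})=(D^2H)^{-1}$ and $\cL=H^{ij}\partial_{ij}-\Gamma_{x_k}\partial_k$. Differentiating the equation once gives $\cL H_k=O(1)$. Hence
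\[
\cL H=O(1),\qquad\cL z=O(1),\qquad\cL\big(\tfrac12|DH|^2\big)=\Delta H+O(1).
\]
Differentiating twice, at a point where $D^2H$ is diagonal,
\[
\cL\Delta H\ge\sum_{i,j,k}\frac{H_{ijk}^2}{H_{ii}H_{jj}}-\Lambda-C(\Delta H)^2.
\]
By the Cauchy--Schwarz inequality the sum is at least $H^{ii}(\Delta H)_i^2/\Delta H$. Thus $\cL\log\Delta H\ge-\Lambda/\Delta H-C_1\Delta H$.

On $\partial B$ let $N=y/R$, and let $\alpha$ index tangential directions. We have $Dz=-D^2H\,y$. Differentiating $z=0$ along $\partial B$ once and twice gives
\[
H_{\alpha N}=0,\qquad H_{\alpha\alpha N}=(H_{NN}-H_{\alpha\alpha})/R.
\]
Choose the tangential directions so that $D^2H$ is diagonal. The normal derivative of the equation gives $H_{NNN}/H_{NN}+\sum_\alpha H_{\alpha\alpha N}/H_{\alpha\alpha}\le C(1+H_{NN})$. Therefore
\[
(\Delta H)_N\le CH_{NN}+H_{NN}^2\Big(C-\frac1R\sum_\alpha\frac1{H_{\alpha\alpha}}\Big).
\]
If the last bracket is positive, then all $H_{\alpha\alpha}\ge c$, and so $H_{NN}\le C$. In either case $(\log\Delta H)_N\le C_2$.

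Now consider
\[
Q=\log\Delta H+(C_1+1)\Big(\tfrac12|DH|^2+\frac{C_0}{R^2}z\Big)-AH,\qquad A>C_0C_2R.
\]
On $\partial B$ we have $H_N=H/R$, $(\frac12|DH|^2)_N=HH_{NN}/R$ and $z_N=-RH_{NN}$, so $Q_N<0$. Thus $Q$ has an interior maximum, where $0\ge\cL Q\ge\Delta H-\Lambda/\Delta H-C$. The lemma follows.
\end{proof}

\begin{lem}\label{orbit}
Let $K$ be regular and $K_k=T^kK$. If $\max\rho_{K_k}/\min\rho_{K_k}$ is bounded in $k$, then \eqref{eq} has an even solution for some positive multiple of $f$.
\end{lem}

\begin{proof}
Let $H^{(k)}=H_{K_k}$ for $k\ge1$. By the normalization in \eqref{T}, $H^{(k)}\approx1$ and $|DH^{(k)}|\le C$. Integrating \eqref{T} gives $c_{K_k}\approx1$.

Let $\Lambda_k=\max\Delta H^{(k)}$. Apply Lemma \ref{C2} to $H^{(k+1)}$, with $\psi=\log(c_{K_k}g)+(p-r)\log H^{(k)}$. It gives $\Lambda_{k+1}\le C(1+\sqrt{\Lambda_k})$, so $\Lambda_k$ is bounded. Hence $D^2H^{(k)}\approx I$, and $H^{(k)}$ is bounded in $C^{2,\alpha}$.

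The sequence $J(K_k)$ is bounded and nondecreasing, so \eqref{eqgain} with $F=K_k$ gives $\delta_{K_k}(H^{(k+1)}/H^{(k)})\to0$. Along a subsequence, $H^{(k)}\to H$ and $H^{(k+1)}\to G$ in $C^2$. The means of $G/H$ of orders $p$ and $r$ coincide, so $G/H$ is constant. By \eqref{T}, $G$ solves \eqref{eqH} with a multiple of $g$.
\end{proof}

\section{Estimates for degenerate bodies}\label{sec4}

For $K\in\cK$, let $M_K$ be the positive definite matrix that maps the unit ball onto the John ellipsoid of the base. It depends continuously on $K$. Let $a_1\ge\dots\ge a_n$ be its eigenvalues, and put $a_{n+1}=H_K(0)/(R\sqrt n)$. By \eqref{height}, $a_{n+1}\le a_n$. Set
\[
t_i=\log(a_i/a_{i+1})\ge0,\qquad t(K)=t_1+\dots+t_n.
\]
The body $K$ contains the cone over its base with vertex $(0,H_K(0))$, and lies in the cylinder of the same base and height. In the principal axes of $M_K$ we therefore have
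\begin{equation}\label{box}
H_K(y)\approx a_{n+1}+\sum_{i\le n}a_i|y_i|\quad(y\in\R^n),\qquad\frac1{\rho_K(u)}\approx\sum_{i\le n+1}\frac{|u_i|}{a_i}.
\end{equation}
So Lemma \ref{orbit} applies whenever $t(T^kK)$ is bounded.

With $k_+=\max\{k,0\}$ and the convention $i/0=\infty$, define
\[
\kappa_i=1-\min\Big\{1,\frac{i}{s_+}\Big\}-\min\Big\{1,\frac{n+1-i}{q_+}\Big\}.
\]
If $p<0<q$, then $\kappa_i$ has the sign of $1-\gamma_i$. Otherwise all $\kappa_i$ are negative.

\begin{lem}\label{asym}
For $K\in\cK$,
\[
\Big|J(K)-\sum_{i=1}^n\kappa_it_i\Big|\le C\log\Big(2+\sum_{i:\,\kappa_i<0}t_i\Big).
\]
\end{lem}

\begin{proof}
Let $b_1\ge\dots\ge b_{n+1}>0$. Let $N$ be either $b_{n+1}+\sum_{i\le n}b_i|y_i|$ on $B$ or $\sum_{i\le n+1} b_i|u_i|$ on $\Sp^n$. Then $N\ge b_{n+1}$, and
\[
|\{N\le\tau\}|\approx\prod_{i\le n}\min\{1,\tau/b_i\}\qquad\text{for }\tau\ge2b_{n+1}.
\]
For $k>0$ we have $\int N^{-k}=k\int\tau^{-k}|\{N\le\tau\}|\,d\tau/\tau$. The function $\tau^{-k}\prod_i\min\{1,\tau/b_i\}$ is a multiple of $\tau^{i-k}$ on $[b_{i+1},b_i]$, and equals $\tau^{-k}$ for $\tau\ge b_1$. So $\int N^{-k}$ is comparable to its maximum on $[b_{n+1},\infty)$, which is $b_1^{-k}\prod_i(b_i/b_{i+1})^{(k-i)_+}$. The only exception is an extra factor $1+\log(b_i/b_{i+1})$ when $k=i\in\{1,\dots,n\}$. Apart from this factor,
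\[
\log\|N\|_{-k}=\log b_1-\sum_{i\le n}\Big(1-\frac{i}{k_+}\Big)_+\log\frac{b_i}{b_{i+1}}+O(1).
\]
This also holds for $k\le0$, since then $\|N\|_{-1/2}\le\|N\|_{-k}\le Cb_1$.

By \eqref{box}, we may apply this to $H_K$ with $k=s$ and $b_i=a_i$, and to $1/\rho_K$ with $k=q$ and $b_i=1/a_{n+2-i}$. An extra factor $1+t_i$ occurs only if $s=i$ or $q=n+1-i$, and then $\kappa_i<0$.
\end{proof}

When the $\kappa_i$ have different signs, a bound on $J$ does not control $t(K)$. The next lemma supplies the missing compactness.

\begin{lem}\label{PS}
Let $p<0$, $q>n+1$ and $\kappa_i\ne0$ for all $i$. If $K_k\in\cK$ are regular and $t(K_k)\to\infty$, then $J(TK_k)-J(K_k)$ does not tend to zero.
\end{lem}

\begin{proof}
Write $K=K_k$. After passing to a subsequence, there is $l$ such that $t_1,\dots,t_{l-1}$ are bounded and $t_l\to\infty$. Dilate so that $a_1=1$, and rotate to the principal axes. We may assume that the rotated copies of $g$ converge. Write $y=(y',y'')\in\R^l\times\R^{n-l}$.

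Fix $\tau\in[-1,1]$, let $A$ multiply the first $l$ coordinates by $e^\tau$, and put $F=AK$. Then $H_F(y)=H_K(Ay)$. By \eqref{box} and the subadditivity of support functions, $|\log(H_F/H_K)|\le C|\tau|$. For a random variable $Y$, the quantity $\frac1k\log\E e^{kY}$ differs from $\E Y$ by at most $\frac{|k|}{2}\|Y\|_\infty^2$. Hence $\delta_K(H_F/H_K)\le C\tau^2$.

The body $K$ lies in an $o(1)$-neighbourhood of $\R^l\times\{0\}$, and $\int_K|X|^m\ge c|K|$. Since $m>0$,
\begin{equation}\label{ps1}
\frac{\|\rho_F\|_q^q}{\|\rho_K\|_q^q}=\frac{e^{l\tau}\int_K|AX|^m}{\int_K|X|^m}\to e^{(l+m)\tau}.
\end{equation}
We claim that
\begin{equation}\label{ps2}
\int_BgH_F^p\Big/\int_BgH_K^p\to e^{-\tau\min\{l,s\}}.
\end{equation}
Along a subsequence, $H_K$ converges locally uniformly to a norm of $y'$, and $H_K\ge c|y'|$. If $l>s$, the claim follows by dominated convergence.

If $l\le s$, let $\nu=H_K^p\,dy$ on $\R^n$. Then $\nu(B)\to\infty$, while $\nu(3B\cap\{|y'|\ge\eps\})$ stays bounded for each $\eps>0$. We have
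\[
\int_BgH_F^p=e^{-l\tau}\int_{AB}g(A^{-1}y)\,d\nu.
\]
On $\{|y'|\le\eps\}$, the function $g\circ A^{-1}$ differs from $g$ by $O(\eps)$, and $AB$ differs from $B$ only where $R-C\eps\le|y''|\le R$. This shell has $\nu$-measure at most $C\eps\,\nu(B)$, because by \eqref{box} the density of $\nu$ is comparable to a function that decreases along rays in $y''$. Letting $k\to\infty$ and then $\eps\to0$ proves \eqref{ps2}.

By \eqref{ps1} and \eqref{ps2}, $J(F)-J(K)\to\kappa_l\tau$. Now \eqref{eqgain} gives
\[
\liminf\big(J(TK)-J(K)\big)\ge\kappa_l\tau-C\tau^2,
\]
which is positive for a suitable small $\tau$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

\subsection{Proof of Theorem \ref{main} (i)}\label{sec51}

Suppose first that all $\kappa_i<0$. By Lemma \ref{asym}, $J(K)\to-\infty$ as $t(K)\to\infty$. Since $J$ does not decrease along an orbit of $T$, Lemma \ref{orbit} applies to every orbit. This argument also covers $pq\ge0$, where it recovers the existence result of \cite{HHY26b}.

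In the remaining case $q>n+1$, and there is $j\in\{1,\dots,n-1\}$ such that $\kappa_i>0$ for $i\le j$ and $\kappa_i<0$ for $i>j$. It suffices to find an orbit on which $J$ is bounded above. On such an orbit the increments of $J$ tend to zero, so Lemmas \ref{PS} and \ref{orbit} give a solution.

Let $\cP_j$ be the space of positive semidefinite $n\times n$ matrices of trace $1$ and rank at most $j$.

\begin{lem}\label{top}
For $1\le j\le n-1$, the space $\cP_j$ is not contractible.
\end{lem}

\begin{proof}
The set $\cP_j$ is compact and semialgebraic. Its open subset of matrices of rank $j$ is a manifold of dimension $d=jn-\frac{j(j-1)}2-1\ge1$. The complement $\cP_{j-1}$ is empty or has dimension $d-(n-j+1)\le d-2$. Triangulate $\cP_j$ with $\cP_{j-1}$ as a subcomplex. Every $(d-1)$-simplex is then a face of exactly two $d$-simplices. So the sum of the $d$-simplices is a nonzero class in $H_d(\cP_j;\mathbb Z_2)$.
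\end{proof}

By Lemma \ref{asym},
\[
J_0=\sup\{J(K):K\in\cK,\ a_1=a_{j+1}\}<\infty.
\]
On $\{K\in\cK:J(K)>J_0\}$ we can therefore define a continuous map to $\cP_j$ by
\[
\pi(K)=\frac{(M_K-a_{j+1}I)_+}{\tr\,(M_K-a_{j+1}I)_+},
\]
where $(\cdot)_+$ is the positive part of a symmetric matrix.

For $A\in\cP_j$ and $\tau\ge0$, consider the half-ellipsoid
\[
E_{\tau,A}=\{(x,z):|(I+\tau A)^{-1}x|^2+z^2/R^2\le1,\ z\ge0\}.
\]
It is regular and belongs to $\cK$. It has $a_1\ge1+\tau/j$ and $a_{j+1}=\dots=a_n=1$, and $t_n$ is a constant for $\tau\geq0$. By Lemma \ref{asym}, we can fix $L>0$ such that $J(E_{L,A})>J_0+1$ for all $A\in\cP_j$. Note that $\pi(E_{L,A})=A$.

Suppose that $J$ is unbounded on the orbit of every $E_{\tau,A}$ with $\tau\le L$. By continuity, monotonicity and compactness, there is a single $k$ such that $J(T^kE_{\tau,A})>J_0$ for all $(\tau,A)\in[0,L]\times\cP_j$. Since $E_{0,A}$ does not depend on $A$, the map $A\mapsto\pi(T^kE_{L,A})$ is null-homotopic.

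On the other hand, by \eqref{segment}, the Minkowski segments joining $T^iE_{L,A}$ to $T^{i+1}E_{L,A}$ stay in $\{J>J_0\}$. So the same map is homotopic to the identity of $\cP_j$. This contradicts Lemma \ref{top}. \qed

\subsection{Proof of Theorem \ref{main} (ii)}

Here $\kappa_1=0$ and $\kappa_i<0$ for $i\ge2$. The hypotheses give $s=q/(1+m)$ and $s-1=n/(1+m)$, so
\begin{equation}\label{gap}
1<1+m<\min\{2,s-1\}.
\end{equation}
By Lemma \ref{asym}, the number
\[
J_\infty=\lim_{L\to\infty}\sup\{J(K):K\in\cK,\ t(K)\ge L\}
\]
is finite. It suffices to find $F\in\cK_0$ with $J(F)>J_\infty$. Indeed, we may then take $F$ regular, and $t(T^kF)$ is bounded by monotonicity, so Lemma \ref{orbit} applies.

Choose $K_k\in\cK$ with $a_{n+1}=1$, $t(K_k)\to\infty$ and $J(K_k)\to J_\infty$. By Lemma \ref{asym}, $t_2,\dots,t_n$ are bounded. Let $A_a=\operatorname{diag}(a,1,\dots,1)$. After passing to a subsequence and rotating the coordinates, we have $K_k=O_kA_{a_1}\widetilde K_k$, where $O_k\to I$ are horizontal rotations and $\widetilde K_k\to\widetilde K\in\cK_0$. Write $X=(x_1,X')$, $y=(y_1,y')$ and $\widetilde H=H_{\widetilde K}\approx1+|y|$.

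Since $(1+m)/q=1/s$, a change of variables gives, for $a\in\R\setminus\{0\}$,
\[
J(A_a\widetilde K)=C_*+\frac1q\log I_1(a)+\frac1s\log I_2(a),
\]
where $C_*$ is a fixed constant and
\[
I_1(a)=\int_{\widetilde K}\Big(x_1^2+\frac{|X'|^2}{a^2}\Big)^{\frac m2}dX,\qquad I_2(a)=\int_{A_aB}g\Big(\frac{y_1}a,y'\Big)\widetilde H^p\,dy.
\]
The same formula for $K_k$ and dominated convergence show that $J_\infty=C_*+\frac1q\log I_1(\infty)+\frac1s\log I_2(\infty)$. In $I_2(\infty)$ the domain is the cylinder $\{|y'|\le R\}$.

Considering the part of $\widetilde K$ where $|x_1|\le1/|a|$, we get
\[
I_1(a)\ge I_1(\infty)+c|a|^{-1-m}.
\]
In the average of $I_2(a)$ and $I_2(-a)$, the first order term of $g$ in $y_1$ cancels. The part of the cylinder outside $A_aB$ has cross-section of measure at most $C\min\{1,y_1^2/a^2\}$. Hence
\[
\frac{I_2(a)+I_2(-a)}2\ge I_2(\infty)-C\int_\R\frac{\min\{1,y_1^2/a^2\}}{(1+|y_1|)^s}\,dy_1=I_2(\infty)-o(|a|^{-1-m}),
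\]
by \eqref{gap}. So $J(A_a\widetilde K)>J_\infty$ for some $a$ with $|a|$ large. \qed

\subsection{Proof of Theorem \ref{main} (iii)}

Let $K$ be a dilate of a solution, not necessarily even. Then $\E$ is the mean with respect to $gH^p\,dy$. Put
\[
Z=\int_BgH^p,\qquad U_i=\E\Big[\frac{X_i^2}{\rho^2}\Big],\qquad\cB_i=\frac1{RZ}\int_{\partial B}y_i^2gH^p.
\]
For $i\le n$, Lemma \ref{div} and integration of $gy_i\partial_i(H^p)$ by parts give
\begin{equation}\label{poho}
\frac{1+mU_i}{q}=\E\Big[\frac{x_iy_i}{H}\Big]=\frac{1+\E[y_i\partial_i\log g]-\cB_i}{s}.
\end{equation}
Take $g=e^{-\Lambda|y|^2}$ with $\Lambda\ge0$, and sum over $i\le n$. Since $U_1+\dots+U_{n+1}=1$ and $\cB_i>0$,
\begin{equation}\label{poho2}
\frac{2\Lambda}s\,\E|y|^2<\gamma_n-1+\frac mqU_{n+1}\le\frac mqU_{n+1}.
\end{equation}
If $m\le0$, this is already a contradiction.

If $m>0$, consider the vector field $z^2|X|^{m-2}(x,0)$. Its divergence is at least $c_0z^2|X|^{m-2}$, where $c_0=\min\{n,n+m-2\}>0$. By \eqref{polar} and the divergence theorem,
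\[
\frac{c_0}qU_{n+1}\le\E\Big[\frac{z^2\,x\cdot y}{\rho^2H}\Big]\le\E\Big[\frac z\rho|y|\Big]\le\big(U_{n+1}\,\E|y|^2\big)^{\frac12}.
\]
In the second step we used that $z\le H$ wherever $x\cdot y\ge0$. Hence $U_{n+1}\le(q/c_0)^2\,\E|y|^2$, which contradicts \eqref{poho2} for large $\Lambda$. \qed

\subsection{Proof of Theorem \ref{main} (iv)}

Now $n=2$ and $s=q/(1+m)$. The hypothesis $q\ge2+\sqrt2$ gives $m>0$ and
\begin{equation}\label{gap2}
0<s-1=\frac2{1+m}\le\min\{1+m,\sqrt2\}.
\end{equation}
Fix $\Lambda_0\ge2/R^2$ so large that
\[
I_0=2\Lambda_0\int_0^Rt^{2-s}e^{\Lambda_0t^2}dt-R^{1-s}e^{\Lambda_0R^2}>0.
\]
This is possible because an integration by parts on $[R/2,R]$ gives
\[
I_0\ge(s-1)\int_{R/2}^Rt^{-s}e^{\Lambda_0t^2}dt-(R/2)^{1-s}e^{\Lambda_0R^2/4}.
\]
Take $g=\exp(-\Lambda y_1^2+\Lambda_0y_2^2)$, and suppose that there are even solutions for a sequence $\Lambda\to\infty$. All constants below are independent of $\Lambda$.

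Dilate so that $H(0)=1$. Then $H\ge1$, and $H$ is nondecreasing along rays from the origin. With $\beta=m/(1+m)$, the identities \eqref{poho} become
\begin{align}
2\Lambda\,\E y_1^2+\cB_1&=\beta(1-U_1),\label{id1}\\
\cB_2-2\Lambda_0\,\E y_2^2&=\beta(1-U_2).\label{id2}
\end{align}
Let $b_i=\max_\Omega|x_i|$. By \eqref{poho} and \eqref{id1}, we have $1/q\le b_1(\E y_1^2)^{1/2}\le b_1/\sqrt\Lambda$. After passing to a subsequence, one of the following cases occurs.

\emph{Case 1: $b_1=o(\sqrt\Lambda\,b_2)$.} Then $b_2\to\infty$. Since $\big|H-b_2|y_2|\big|\le1+b_1|y_1|$, we have $H(\eta/\sqrt\Lambda,y_2)/b_2\to|y_2|$ locally uniformly. In polar coordinates, \eqref{id2} implies
\[
0\le\frac1R\int_{\partial B}y_2^2\Big[g(y)H(y)^p-2\Lambda_0R^2\int_0^1t^3g(ty)H(ty)^p\,dt\Big].
\]
Fix $L\ge R\sqrt{\Lambda_0}$. Where $|y_1|\ge L/\sqrt\Lambda$, we have $g(ty)\ge g(y)$ and $H(ty)^p\ge H(y)^p$, so the bracket is nonpositive. Discard this part of $\partial B$, multiply by $\sqrt\Lambda\,b_2^s$, and substitute $y_1=\eta/\sqrt\Lambda$. By Fatou's lemma,
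\[
0\le\int_{-L}^L\Big[R^{1-s}e^{-\eta^2+\Lambda_0R^2}-2\Lambda_0R^{3-s}\int_0^1t^{3-s}e^{-t^2\eta^2+\Lambda_0t^2R^2}dt\Big]d\eta.
\]
As $L\to\infty$, the right side tends to $-\sqrt\pi\,I_0<0$, a contradiction.

\emph{Case 2: $\sqrt\Lambda\,b_2\le Cb_1$.} Let $w=(\cos\varphi,\sin\varphi)$, $|\varphi|\le\frac\pi2$, be the long axis of the John ellipse of $\Omega$, and let $\eps=a_2/a_1$. Since $b_1\le\sqrt2a_1$ and $b_2\ge\max\{a_2,a_1|\sin\varphi|\}$, both $\eps$ and $\varphi$ are $O(\Lambda^{-1/2})$. By \eqref{box},
\begin{equation}\label{needle}
H\le Ca_1(|y\cdot w|+\eps)\ \text{ in }B,\qquad H\ge ca_1(|y\cdot w|+\eps)\ \text{ on }\partial B.
\end{equation}
Let $d\le Ca_2$ be the distance of $X\in K$ from the line $\R w$. Then $d^2|X|^{m-2}\le Ca_2^2(|X\cdot w|+a_2)^{m-2}$. Moreover, $K$ lies in a box of comparable volume with long side $O(a_1)$. So \eqref{polar} and \eqref{gap2} give
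\[
\E\Big[\frac{d^2}{\rho^2}\Big]\le C\eps^2\int_0^1(t+\eps)^{m-2}dt\le C\eps^{s-1}.
\]
Therefore
\begin{equation}\label{upper}
1-U_1\le C(\varphi^2+\eps^{s-1})\to0.
\end{equation}
In particular $U_2\to0$, so $\cB_2\ge\beta/2$ by \eqref{id2}. With \eqref{needle}, this gives
\[
Z\le C\int_{\partial B}H^p\le Ca_1^{-s}\eps^{1-s}.
\]

We bound $\E y_1^2$ from below using two sets, on both of which $g\ge c$. On
\[
\{\Lambda^{-1/2}\le y_1\le2\Lambda^{-1/2},\ |y_2|\le R/2\}
\]
we have $H\le Ca_1\Lambda^{-1/2}$. This gives $\Lambda\,\E y_1^2\ge c\Lambda^{\frac{s-1}2}\eps^{s-1}$. On the rectangle
\[
\{|y\cdot w|\le\eps,\ R/4\le y\cdot w^\perp\le R/2\}
\]
we have $H\le Ca_1\eps$, and $|y_1|\ge c|\varphi|$ on half of it. This gives $\E y_1^2\ge c\varphi^2$. By \eqref{id1} and \eqref{upper},
\[
\Lambda\varphi^2+\Lambda^{\frac{s-1}2}\eps^{s-1}\le C(\varphi^2+\eps^{s-1}),
\]
which is false for large $\Lambda$. \qed

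\section{Proof of Theorem \ref{second}}\label{sec6}

\subsection{Proof of Theorem \ref{second} (i)}

We use the approximation of \cite[Sec.~5.3]{HHY26a}, together with a logarithmic gradient estimate that needs only $p\ne0$. For the closed problem see \cite{CL21}, and for $p>1$ see \cite{LL26}.

For $0<\eps<1$, let $h$ solve \eqref{eq} with exponents $(p+\eps,p)$. Let $\ell=1-\cos\theta\,v_{n+1}$ be the support function of the unit cap. Comparison with $\ell$ gives $h^\eps\approx1$, uniformly in $\eps$. Put $w=\log h$, $W=w-\log\ell$ and $S=\nabla^2\log\ell+I$. The matrix
\[
a=\frac{\nabla^2h+hI}{h}=\nabla^2W+\nabla w\otimes\nabla w+S
\]
is positive definite and satisfies
\begin{equation}\label{logeq}
\det a=fh^\eps(1+|\nabla w|^2)^{\frac{n+1-p}2}.
\end{equation}

We claim that $t=\max|\nabla W|$ is bounded independently of $\eps$. Assume that $t$ is large. On $\partial\cC_\theta$ we have $W_\mu=0$, and hence $\nabla_\mu|\nabla W|^2=-2\cot\theta\,|\nabla W|^2$. So the maximum is attained at an interior point. Choose a frame there with $\nabla W=te_1$. Then $W_{1i}=0$, $w_{1i}=O(1)$ and $\nabla w=te_1+O(1)$.

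Let $(a^{ij})=a^{-1}$ and $\tau=\tr a^{-1}$. From $ae_1=w_1\nabla w+Se_1$ we obtain
\[
|a^{-1}\nabla w|\le\frac{C(1+\tau)}t,\qquad\text{and then}\qquad a^{11}\le\frac C{t^2}+\frac{C\tau}t.
\]
Differentiate the logarithm of \eqref{logeq} along $e_1$. Since $\eps w_1>0$, this gives $a^{ij}W_{ij1}\ge-C(1+\tau)$. The commutation formula $W_{1ij}=W_{ij1}+W_1\delta_{ij}-W_j\delta_{i1}$ now yields
\[
0\ge\tfrac12a^{ij}(|\nabla W|^2)_{ij}\ge a^{ij}W_{ki}W_{kj}+t^2\tau-Ct(1+\tau).
\]
Thus $\tau\le C/t$ and $a^{ij}W_{ki}W_{kj}\le Ct$.

It follows that every eigenvalue of $a$ is at least $ct$. Also $a_{11}\approx t^2$. For $i\ge2$ we have $W_{ii}=a_{ii}+O(1)$, and by the Cauchy--Schwarz inequality
\[
W_{ii}^2\le a_{ii}\,a^{jk}W_{ij}W_{ik}\le Ct\,a_{ii}.
\]
So $a_{ii}\le Ct$. The eigenvalue bounds and Hadamard's inequality give $\det a\approx t^{n+1}$, whereas \eqref{logeq} gives $\det a\approx t^{n+1-p}$. Since $p\ne0$, the claim follows.

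Consequently $\bar h=h/\min h$ satisfies $1\le\bar h\le C$. It solves the equation with exponents $(p+\eps,p)$ and datum $(\min h)^\eps f$. By Lemma \ref{C2} and the regularity statement of Section \ref{sec2}, a subsequence converges as $\eps\to0$ to a solution with datum $C^*f$.

The constant $C^*$ is unique by comparison. If $h_1,h_2$ are two solutions, then by \eqref{logeq} with $\eps=0$ the function $\log(h_1/h_2)$ solves a linear elliptic equation without zeroth order term. Its normal derivative vanishes, so it is constant by the strong maximum principle and Hopf's lemma.

Let $p=q=0$. Existence for even $f$ is contained in \cite{HHY26b} and in Section \ref{sec51}, and uniqueness follows as above. For the negative statement, let $Y=\{y:|y-\frac R2e_1|\le\frac R4\}$. All directions $u$ in a fixed neighbourhood of $-e_1$ satisfy $u\cdot(y,1)\le0$ for every $y\in Y$. Since $H>0$, their normals lie outside $Y$. As $\lambda_K$ is the image of $du$, we get $\lambda_K(B\setminus Y)\ge c\,\lambda_K(B)$ for every capillary body $K$. This fails if $g$ is sufficiently concentrated on $Y$. \qed

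\subsection{Proof of Theorem \ref{second} (ii)}

Take $g=e^{\Lambda y_1}$ with $\Lambda$ large, and suppose that there is a solution. Dilate it so that $\max\rho=1$. Then $\lambda_K=c_0gH^p\,dy$ for some $c_0>0$. Let $\eps=H(0)$ be the height of $K$. The constants $c,C$ below depend only on $n,\theta,p,q$.

\emph{Step 1: $\Theta:=c_0e^{\Lambda R/2}\le C$.} For $t\le R/4$, let $B_t$ be the ball of radius $t$ centred at $\frac{3R}4e_1$, and let $\eta(t)=\max_{B_t}H$. Suppose $t+2d\le R/4$. By convexity, $H\ge\eta(t)$ on a half-ball of radius $d$ inside $B_{t+d}$, and $\rho\le C\eta(t+2d)/d$ on $B_{t+d}$. Hence
\[
c\,\Theta\,d^n\eta(t)^p\le\lambda_K(B_{t+d})\le|\Sp^n_+|\max_{B_{t+d}}\rho^q\le Cd^{-q}\eta(t+2d)^q.
\]
The numbers $\eta_i=\eta(\frac R8(1+2^{-i}))$ therefore satisfy $\eta_0\le C$ and $\eta_{i+1}\le C^{i+1}\Theta^{-1/p}\eta_i^{q/p}$. Since $q/p>1$, De Giorgi's iteration gives $\eta_i\to0$ if $\Theta$ is large. This is impossible, because $H>0$.

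\emph{Step 2: $\eps\ge\Lambda^{-C}$.} Let $Y\subset B$ be a Borel set on which $H\le\tau$ and $|x|\ge d$. The level sets of $H$ have area at most $|\partial B|$, by convexity. So the equation and the coarea formula give
\begin{equation}\label{coarea}
|DH(Y)|\le\frac{c_0\sup_Yg}{d^{|m|+1}}\int_{\{H\le\tau\}}H^{p-1}|DH|\,dy\le\frac{Cc_0\tau^p\sup_Yg}{d^{|m|+1}}.
\end{equation}
Let $x^*\in\Omega$ have maximal norm. By \eqref{height}, $|x^*|\ge c$. Let $Y$ be the preimage of $\frac12x^*+\frac14\Omega$ under $DH$. For $y\in Y$ and $x=DH(y)$, we have $|x|\ge|x^*|/4$, and both $\frac43x$ and $x-\frac12x^*$ lie in $\Omega$. Since $y\cdot(\tilde x-x)\le z\le\eps$ for all $\tilde x\in\Omega$, it follows that
\[
H(y)\le4\eps,\qquad y\cdot x^*\ge-2\eps.
\]
If $\bar y$ maximizes $g$ on $Y$, then \eqref{coarea} gives $|\Omega|\le Cc_0\eps^pg(\bar y)$.

We may assume that $\eps\Lambda$ is smaller than a fixed small constant. Let $Y'\subset B$ be the ball of radius $\frac R{4\Lambda}$ centred at $(1-\frac1\Lambda)\bar y+\frac R{2\Lambda}\frac{x^*}{|x^*|}$. On $Y'$ we have $g\ge c\,g(\bar y)$ and $H\ge x^*\cdot y\ge c/\Lambda$, and hence $\rho\ge c/\Lambda$. Since $\int_\Omega H\,dx=(n+1)|K|\le(n+1)\eps|\Omega|$,
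\[
c_0\,g(\bar y)\Lambda^{-n-p}\le C\lambda_K(Y')\le C\Lambda^{|m|}\eps|\Omega|\le C\Lambda^{|m|}c_0\,\eps^{1+p}g(\bar y).
\]
This proves Step 2.

\emph{Step 3.} We have $\int_\Omega y_1\,dx=-\int_\Omega\partial_{x_1}z\,dx=0$ and $y_1\ge-R$. So $y_1\le R/4$ on at least a fifth of $\Omega$. By \eqref{height}, $|\Omega|\ge c\eps^n$. Hence, for a small $c'>0$, the set $Y=\{y_1\le R/4,\ |x|\ge c'\eps\}$ satisfies $|DH(Y)|\ge|\Omega|/10$. By \eqref{coarea} and Step 1,
\[
\eps^{n+|m|+1}\le Cc_0e^{\Lambda R/4}\le Ce^{-\Lambda R/4}.
\]
For large $\Lambda$ this contradicts Step 2. \qed

\subsection{Proof of Theorem \ref{second} (iii)}\label{sec63}

Let $\theta\in(\frac\pi2,\pi)$ and
\[
\mathcal N=\{e_{n+1}\}\cup\{\pm\sin\theta\,e_i+\cos\theta\,e_{n+1}:1\le i\le n\}.
\]
Choose even data $f_k$ such that $f_k\,dv$ converges weakly to the counting measure of $\mathcal N$. Suppose that for each $k$ there is an even capillary body $K_k$ with $\lambda_{K_k}=c_kf_kh_k^p\,dv$ for some $c_k>0$. We may assume that $\max\rho=1$, and that $K_k$ converges to a compact convex set $K$.

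The set $\{z\ge0,\ X\cdot v\le1\text{ for all }v\in\mathcal N\}$ is bounded, so $\max_{\mathcal N}h_k\ge c$. The functions $h_k$ are $1$-Lipschitz, so $\int f_kh_k^p\ge c$. Since $p\ge1$,
\[
\E[1/h_k]=\int f_kh_k^{p-1}\Big/\int f_kh_k^p\le C.
\]
This has two consequences.

First, at least half of the mass of $\lambda_{K_k}$ lies where $\rho\ge h_k\ge c$. So the total mass is bounded, and $c_k\le C$.

Second, for every horizontal or vertical unit vector $w$, Lemma \ref{div} gives
\[
1\le(|q|+|m|)\,\E[1/h_k]\,\max_{K_k}|X\cdot w|\le C\max_{K_k}|X\cdot w|.
\]
By evenness, $K$ contains a nontrivial vertical segment issuing from the origin. It lies in no vertical hyperplane through the origin, so it has interior points.

Let $O\subset\Sp^n$ be open, with closure disjoint from $\mathcal N\cup\{-e_{n+1}\}$. Split $\partial K_k$ according to whether $\rho<d$ or $\rho\ge d$. The equation shows that the surface area measure of $K_k$ gives $O$ mass at most
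\[
Cd^n+Cd^{-|m|}\int_{O\cap\cC_\theta}f_k.
\]
Let $k\to\infty$ and then $d\to0$. By weak continuity, the surface area measure of $K$ is supported on $\mathcal N\cup\{-e_{n+1}\}$. So $K$ is a polytope with facet normals in this set \cite{S14}:
\[
K=\{(x,z):0\le z\le t,\ \ |x_i|\le d_i+z|\cot\theta|\ \text{ for }1\le i\le n\},
\]
with $t>0$ and $d_i\ge0$.

Now let $v=\big(\frac{\sin\theta}{\sqrt n}(1,\dots,1),\cos\theta\big)\in\partial\cC_\theta$. The maximum of $X\cdot v$ over $K_k$ is attained on $\{z=0\}$, so the same is true for $K$. But the value of $X\cdot v$ at the vertex $(d_1+t|\cot\theta|,\dots,d_n+t|\cot\theta|,t)$ exceeds its maximum on $K\cap\{z=0\}$ by
\[
t|\cos\theta|(\sqrt n-1)>0.
\]
This contradiction shows that some $f_k$ has the required property.

Finally, let $(p,q)=(1,n+1)$. The surface area measure of any solution is $f_k\,dv$ plus an atom at $-e_{n+1}$, and so it is even. By Minkowski's uniqueness theorem \cite{S14}, a horizontal translate of the solution is even. Hence there is no solution at all. \qed

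\end{document}
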